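\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Kbm}[2]{\overline{\mathcal{M}}_{#1}(#2)}

\begin{document}

\title[Chains of lines and rational simple connectedness]
{Chains of lines and rational simple connectedness of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starr proved that a general hypersurface of degree $d$ in $\PP^n$ is
rationally simply connected when $n\geq d^2$. This note gives a short
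proof that uses no twisting surfaces. One monomial substitution
degenerates the equations of a rational curve to the equations of a
chain of lines, and it yields both irreducibility and rational
connectedness.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

\noindent
A variety is \emph{rationally connected} when two general points can
be joined by a rational curve, cf.~\cite{K}. It is \emph{rationally
simply connected}, roughly, when the rational curves of each large
degree joining two general points themselves form a rationally
connected variety. These are the algebraic counterparts of
connectedness of a space and of its loop space. To make the second
notion precise one uses the Kontsevich space $\Kbm{0,2}{X,e}$ of
$2$-pointed stable maps of genus $0$ and degree $e$, cf.~\cite{FP}.
The subject of this note is the following theorem,
\cite[Theorem 1.1]{St}.

\begin{thm}[Starr] \label{thm-main}
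Assume that $d\geq 2$ and $n\geq d^2$, or that $d=1$ and $n\geq 2$.
Let $X\subset\PP^n$ be a general hypersurface of degree $d$ over an
algebraically closed field of characteristic $0$, and let $e\geq 2$.
Then $\ev:\Kbm{0,2}{X,e}\to X\times X$ is surjective, and its general
fiber is reduced, irreducible and rationally connected.
\end{thm}

\medskip\noindent
The earlier proofs are inductions on $e$ driven by the \emph{twisting
surfaces} of Harris and Starr~\cite{HS}. In~\cite{St} a very twisting
family of lines is produced by a long deformation computation. De Jong
and Starr~\cite{dJS} treat a distinguished component of the Kontsevich
space for every smooth complete intersection of low degree. They build
twisting surfaces from families of conics, glue these to get twisting
surfaces of higher degree, and use the surfaces to move a general
curve to the boundary. Accounts of that argument are
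in~\cite[Section 7]{DeL} and~\cite[Section 5]{Min}, and twisting
surfaces are still the main tool in recent work, e.g.,~\cite{Zhu}.
Irreducibility of the whole Kontsevich space is a separate theorem of
Harris, Roth and Starr~\cite{HRS}, proved by bend-and-break.

\medskip\noindent
The proof below uses neither twisting surfaces nor the irreducibility
theorem of~\cite{HRS}. Its inputs are the general facts on rational
curves listed in Section~\ref{sec-free} and the basic properties of
$\Kbm{0,2}{\PP^n,e}$.

\medskip\noindent
Several ingredients are taken from earlier work. The case $e=2$ is
essentially that of~\cite[Section 4]{St}, where pairs of lines are
shown to form a Fano complete intersection with positive normal bundle
in the space of conics. Lemma~\ref{lem-flat} is
\cite[Theorem 2.1]{HRS}. Both are proved again here. Proving rational
connectedness first for a boundary stratum, by means of~\cite{GHS},
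and then connecting the interior to it is the strategy of~\cite{dJS}
and~\cite{dJHS}. The ``balanced'' terms of Notation~\ref{notat-main}
occur as leading terms in the study of arc spaces~\cite{BMS}, and they
are the terms isolated by Weyl differencing in~\cite{BY}
and~\cite{Mis}. The contributions of this note are the free curve of
Proposition~\ref{prop-curve}, which replaces twisting surfaces, and
the use of the degeneration in Section~\ref{sec-degen}.

\section{Sketch of the argument} \label{sec-sketch}

\noindent
Let $F$ be an equation of $X$. A sequence of vectors $x_0,\dots,x_e$
can be read as the coefficients of a rational curve $\sum x_it^i$, or
as the vertices of a chain of $e$ lines. In either reading, lying on
$X$ is expressed by $de+1$ equations. For suitable weights, the
equations of the chain are the leading forms of the equations of the
curve. So dimension, irreducibility and reducedness pass from chains,
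where they are easy, to curves (Proposition~\ref{prop-integral}).

\medskip\noindent
Fix general endpoints $x_0$ and $x_e$. The variety $Z$ of chains of
free lines joining them is rationally connected. It lies in a
birational model of the space of curves, with normal bundle
$$
E=\bigoplus_{i=1}^{e-1}\OO(2H_i-H_{i-1}-H_{i+1}),
$$
where $H_i$ is the hyperplane class of the vertex $x_i$. By
Lemma~\ref{lem-crit}, it is enough to find one free rational curve in
$Z$ on which $E$ is ample. Ampleness says that the degree of $H_i$ is
a strictly concave function of $i$.

\medskip\noindent
Because $n\geq d^2$, each interior vertex of a general chain moves in
a Fano manifold while all the other vertices stay fixed. Gluing
rational curves from these $e-1$ Fano manifolds, one can prescribe the
ratios of the degrees of the $H_i$ at will. The choice $i(e-i)$
finishes the proof.

\section{Free curves and rational connectedness} \label{sec-free}

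\begin{hyp} \label{hyp-K}
The ground field $K$ is algebraically closed of characteristic $0$.
Theorem~\ref{thm-main} is unaffected by enlarging $K$, so $K$ is
assumed uncountable. Varieties are integral and quasi-projective. A
variety is called rationally connected if its smooth projective models
are, and a stack is called rationally connected if its coarse moduli
space is.
\end{hyp}

\noindent
A morphism $g$ from $\PP^1$ to a smooth variety $Z$ is \emph{free} if
$g^*T_Z$ is generated by global sections; constant morphisms are
allowed. The following standard results will be used.
\begin{enumerate}
\item[(F1)] Fano manifolds are rationally connected, \cite{Ca},
\cite{KMM}.
\item[(F2)] If two general points of a smooth projective variety are
joined by a chain of rational curves, then the variety is rationally
connected, and any two of its points lie on a rational curve. A
variety dominated by a rationally connected variety is rationally
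connected, \cite[IV.3.3, IV.3.9, IV.3.10]{K}.
\item[(F3)] The class of dominant morphisms of varieties whose general
fiber is irreducible and rationally connected is closed under
composition, by \cite[Corollary 1.3]{GHS}.
\item[(F4)] On a smooth variety, every rational curve through a very
general point is free. On a smooth hypersurface, every line through a
general point is free, \cite[II.3.10, II.3.11]{K}.
\item[(F5)] A morphism from a nodal tree of $\PP^1$s to a smooth
variety that is free on each component deforms to a free morphism from
$\PP^1$, \cite[II.7.6]{K}.
\end{enumerate}
The next lemma is a variant of the usual criterion by very free
curves.

\begin{lem} \label{lem-crit}
Let $W$ be a smooth variety, and let $Z\subset W$ be a smooth, locally
closed, rationally connected subvariety with normal bundle $N$. If
there is a free morphism $g:\PP^1\to Z$ such that $g^*N$ is ample,
then $W$ is rationally connected.
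\end{lem}

\begin{proof}
Replace $W$ by a smooth projective compactification. By the sequence
$$
0\to g^*T_Z\to g^*T_W\to g^*N\to 0,
$$
$g$ is free in $W$. So evaluation at $0$,
$\mathrm{Hom}(\PP^1,W)\to W$, is smooth at $[g]$. The preimage $S$ of
$Z$ is therefore smooth at $[g]$, and its tangent space consists of
the sections of $g^*T_W$ whose value at $0$ is tangent to $Z$.

\medskip\noindent
This tangent space contains $H^0(g^*T_Z)$, which surjects onto the
fiber of $g^*T_Z$ at $\infty$. It also contains the sections of
$g^*T_W$ vanishing at $0$. Since $H^1(g^*T_Z(-1))=0$, these surject
onto the sections of $g^*N$ vanishing at $0$, and hence, by ampleness,
onto the fiber of $g^*N$ at $\infty$. So evaluation at $\infty$,
$S\to W$, is smooth at $[g]$, and a general point of $W$ is joined to
$Z$ by a rational curve. By (F2) applied to a resolution of the
closure of $Z$, any two points of $Z$ lie on a rational curve in $W$.
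By (F2) again, $W$ is rationally connected.
\end{proof}

\section{Chains of lines} \label{sec-chains}

\begin{notat} \label{notat-main}
Write $\PP^n=\PP V$ and $m=n+1-d$. Let $F$ be an equation of $X$, and
denote by $\Xh\subset V$ the affine cone over $X$, of dimension $n$.
Denote by $\Phi$ the symmetric $d$-linear form with
$\Phi(x,\dots,x)=F(x)$. For $x=(x_0,\dots,x_e)\in V^{e+1}$,
$$
F\Big(\sum_{i=0}^e x_it^i\Big)=\sum_{k=0}^{de}F_k(x)t^k,
\qquad
F_k(x)=\sum_{i_1+\dots+i_d=k}\Phi(x_{i_1},\dots,x_{i_d}).
$$
A tuple $(i_1,\dots,i_d)$ is \emph{balanced} if its entries differ by
at most $1$. If $k=di+r$ with $0\leq r<d$, a balanced tuple with sum
$k$ has $d-r$ entries $i$ and $r$ entries $i+1$. Denote by $B_k$ the
sum of the balanced terms of $F_k$. Then
$$
F(x_i+tx_{i+1})=\sum_{r=0}^d B_{di+r}(x)t^r, \qquad 0\leq i<e.
$$
Define closed subschemes of $V^{e+1}$,
$$
A_e=\{F_0=\dots=F_{de}=0\},\qquad C_e=\{B_0=\dots=B_{de}=0\}.
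$$
Thus $x\in C_e$ iff the span of each pair $x_i,x_{i+1}$ is contained
in $\Xh$, and $C_0=\Xh$. Denote by $C_e^\circ\subset C_e$ the open
subscheme where each such pair is linearly independent and spans a
free line of $X$. For $p,q\in\Xh$, the subschemes where $x_0=p$ are
denoted $A_e(p)$, $C_e(p)$, $C_e^\circ(p)$. Those where also $x_e=q$
are denoted $A_e(p,q)$, $C_e(p,q)$, $C_e^\circ(p,q)$.
\end{notat}

\noindent
The schemes $C_e\subset V^{e+1}$, $C_e(p)\subset V^e$ and
$C_e(p,q)\subset V^{e-1}$ are defined by $de+1$, $de$ and $de-1$
equations. So their expected dimensions are $n+em$, $em$ and $em-n$.
The same is true with $A$ in place of $C$.

\medskip\noindent
Until Section~\ref{sec-proof}, assume $d\geq 2$ and $n\geq d^2$. In
particular $n\geq 2d$, and so $n<2m$.

\begin{lem} \label{lem-flat}
If $X$ is general, then $\dim C_1(p)=m$ for every nonzero $p\in\Xh$.
\end{lem}

\begin{proof}
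Fix a nonzero $p\in V$ and write $V=Kp\oplus V'$. A form $F$ vanishing
at $p$ is the same as a sequence of forms $f_j$ of degree
$j=1,\dots,d$ on $V'$, by $F(p+y)=\sum f_j(y)$. The scheme $C_1(p)$ is
the product of $Kp$ and the affine cone over
$$
\Lambda_p=\{f_1=\dots=f_d=0\}\subset\PP V'=\PP^{n-1}.
$$
If $\dim C_1(p)>m$, then for some $j$ the forms $f_1,\dots,f_{j-1}$
define a scheme of pure dimension $n-j$ in $\PP V'$, and $f_j$
vanishes on one of its components. That component has a finite linear
projection onto $\PP^{n-j}$, so it imposes at least
$\binom{n}{j}\geq n$ conditions on $f_j$. Thus the bad pairs $(X,[p])$
have codimension at least $n$ in the universal hypersurface. Since
$\dim X=n-1$, they do not dominate the space of hypersurfaces.
\end{proof}

\begin{hyp} \label{hyp-X}
From now on $X$ is smooth and satisfies the conclusion of
Lemma~\ref{lem-flat}. No other generality is needed.
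\end{hyp}

\begin{lem} \label{lem-fano}
\begin{enumerate}
\item[(i)] For $e\geq 1$, the scheme $C_e^\circ$ is smooth of
dimension $n+em$.
\item[(ii)] For general $p\in\Xh$, the scheme $C_1(p)$ is irreducible
and rationally connected.
\item[(iii)] For general $(p,q)\in\Xh^2$, the scheme $C_2(p,q)$ is the
affine cone over a Fano manifold $Y_{p,q}\subset\PP V$ of positive
dimension, and $C_2^\circ(p,q)=C_2(p,q)\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i):} Let $x,y$ span a free line $L\subset X$. Since
$H^1(N_{L/X}(-1))=0$, the sequence
$$
0\to N_{L/X}(-1)\to (V/\langle x,y\rangle)\otimes\OO_L\to\OO_L(d-1)\to 0
$$
shows that $v\mapsto(\partial_vF)|_L$ maps $V$ onto
$H^0(\OO_L(d-1))$. The derivative of $F(x+ty)$ with respect to $y$ in
the direction $v$ is $t(\partial_vF)(x+ty)$. By the Jacobian
criterion, $x_0:C_1^\circ\to\Xh\setminus\{0\}$ is smooth of relative
dimension $m$. By base change, so is each projection
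$C_e^\circ\to C_{e-1}^\circ$.

\medskip\noindent
\textbf{(ii):} By (F4) and the proof of (i), $\Lambda_p$ is a smooth
complete intersection in $\PP^{n-1}$ of dimension $n-1-d\geq 1$. The
degrees of its equations sum to $d(d+1)/2<n$. So it is connected and
Fano, and (F1) applies.

\medskip\noindent
\textbf{(iii):} Since $d\geq 2$, the line through $[p]$ and $[q]$ is
not in $X$. So a nonzero $x_1\in C_2(p,q)$ is proportional to neither
$p$ nor $q$, and the two lines it determines are free by (F4). This
proves the last assertion. The scheme $Y_{p,q}\subset\PP^n$ is defined
by $2d-1<n$ forms, of degrees
$$
1,2,\dots,d-1,d,d-1,\dots,2,1.
$$
So it is nonempty and connected. By (i) and generic smoothness of
$C_2^\circ\to\Xh^2$, it is smooth of the expected dimension
$n+1-2d\geq 1$. The degrees sum to $d^2<n+1$, so it is Fano.
\end{proof}

\begin{prop} \label{prop-chains}
\begin{enumerate}
\item[(i)] For $e\geq 0$, the scheme $C_e$ is irreducible of dimension
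$n+em$, and $\dim C_e(p)=em$ for every nonzero $p\in\Xh$.
\item[(ii)] For $e\geq 2$ and general $(p,q)\in\Xh^2$, the scheme
$C_e(p,q)$ is integral of dimension $em-n$ and rationally connected.
The open subscheme $C_e^\circ(p,q)$ is nonempty and smooth.
\end{enumerate}
\end{prop}

\begin{proof}
Each projection $x_i:C_e\to\Xh$ is surjective, and so is
$(x_i,x_j):C_e\to\Xh^2$ for $j\geq i+2$: take the remaining vectors to
be $0$.

\medskip\noindent
\textbf{(i):} Use induction on $e$, the case $e=0$ being clear. The
fiber of $C_e\to C_{e-1}$ over $(x_0,\dots,x_{e-1})$ is
$C_1(x_{e-1})$. It has dimension $m$ if $x_{e-1}\neq 0$, and the
general fiber is irreducible by Lemma~\ref{lem-fano}(ii). The locus
$x_{e-1}=0$ in $C_e$ is $\Xh$ if $e=1$, and is $C_{e-2}\times\Xh$ if
$e\geq 2$. Since $n<2m$, it has dimension less than $n+em$. But every
component of $C_e$ has at least the expected dimension $n+em$. So
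every component has exactly this dimension, dominates $C_{e-1}$ and
contains the general fiber. Hence there is only one component.

\medskip\noindent
The same decomposition gives, for $e\geq 2$,
$$
\dim C_e(p)\leq\max\{\dim C_{e-1}(p)+m,\ \dim C_{e-2}(p)+n\}.
$$
Starting from Lemma~\ref{lem-flat}, this gives $\dim C_e(p)\leq em$.
Equality holds since $C_e(p)$ is nonempty and $em$ is the expected
dimension.

\medskip\noindent
\textbf{(ii):} If $x,y$ span a free line, then $(x,y,x,y,\dots)$ is in
$C_e^\circ$. So $C_e^\circ$ is dense in $C_e$. The general fiber
$C_e(p,q)$ therefore has pure dimension $em-n$, and $C_e^\circ(p,q)$
is dense in it. The latter is smooth by generic smoothness. So
$C_e(p,q)$ is a generically reduced complete intersection, and thus is
reduced.

\medskip\noindent
Forgetting $x_{e-1},x_{e-2},\dots,x_1$ in turn factors $(x_0,x_e)$
into surjections of irreducible schemes,
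$$
C_e\to C_{e-2}\times\Xh\to C_{e-3}\times\Xh\to\dots\to C_0\times\Xh .
$$
The fibers of the first are the schemes $C_2(x_{e-2},x_e)$, and the
fibers of the others are schemes $C_1(x_j)$. By Lemma~\ref{lem-fano}
and (F1), the general fiber of each is irreducible and rationally
connected. Now apply (F3).
\end{proof}

\section{A free family of chains} \label{sec-curve}

\begin{notat} \label{notat-Z}
Let $e\geq 2$ and let $(p,q)\in\Xh^2$ be general. Denote by $P$ the
variety $(\PP V)^{e-1}$, the quotient of
$\widetilde{P}=(V\setminus\{0\})^{e-1}$ by the torus $\TT=\Gm^{e-1}$.
Denote by $Z\subset P$ the quotient of $C_e^\circ(p,q)$. By
Proposition~\ref{prop-chains}, $Z$ is a smooth, rationally connected
variety. For $0<i<e$ denote by $H_i$ the hyperplane class of the
$i^{\text{th}}$ factor of $P$. Set $H_0=H_e=0$ and
$$
E=\bigoplus_{i=1}^{e-1}\OO_P(2H_i-H_{i-1}-H_{i+1}).
$$
\end{notat}

\begin{prop} \label{prop-curve}
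There is a free morphism $g:\PP^1\to Z$ such that $g^*E$ is ample.
\end{prop}

\begin{proof}
The scheme $C_e$ is irreducible and each
$(x_{i-1},x_{i+1}):C_e\to\Xh^2$ is surjective. So on a dense open
subset of $C_e^\circ$, every pair $(x_{i-1},x_{i+1})$ satisfies the
conclusion of Lemma~\ref{lem-fano}(iii). Since $(p,q)$ is general,
this open set meets $C_e^\circ(p,q)$. Choose a point $x$ of the
intersection whose image $z\in Z$ is very general.

\medskip\noindent
For $0<i<e$, varying $[x_i]$ while fixing the other vertices gives a
copy of the Fano manifold $Y_{x_{i-1},x_{i+1}}$ through $z$. By the
last assertion of Lemma~\ref{lem-fano}(iii), it is entirely contained
in $Z$. By (F1) and (F2) it contains a nonconstant rational curve
$g_i:\PP^1\to Z$ through $z$, and $g_i$ is free in $Z$ by (F4). The
degree $\delta_i$ of $g_i^*H_i$ is positive, and $g_i^*H_j$ has degree
$0$ for $j\neq i$.

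\medskip\noindent
Let $\delta=\delta_1\cdots\delta_{e-1}$. Precompose $g_i$ with a
finite self-map of $\PP^1$ so that $g_i^*H_i$ has degree
$\delta\, i(e-i)$. Attach these $e-1$ curves to distinct points of a
$\PP^1$ that is contracted to $z$. By (F5) the resulting tree deforms
to a free morphism $g:\PP^1\to Z$, and
$$
\deg g^*H_i=\delta\, i(e-i),\qquad 0\leq i\leq e.
$$
The second difference of $i(e-i)$ is $-2$. Therefore
$g^*E\cong\OO_{\PP^1}(2\delta)^{\oplus(e-1)}$.
\end{proof}

\section{Degenerating curves to chains} \label{sec-degen}

\noindent
The following lemma on leading forms is well known.

\begin{lem} \label{lem-leading}
Let $R$ be a polynomial ring over $K$ whose variables have positive
integer weights. For $k=1,\dots,c$, let $b_k\in R$ be homogeneous of
positive weight, and let $f_k$ be the sum of $b_k$ and terms of lower
weight. Assume that $R/(b_1,\dots,b_c)$ has dimension $\dim R-c$. Then
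so does $R/(f_1,\dots,f_c)$. If the first quotient is a domain, so is
the second.
\end{lem}

\begin{proof}
Homogenize $f_k$ to $\tilde f_k\in R[s]$, where $s$ has weight $1$,
and let $S=R[s]/(\tilde f_1,\dots,\tilde f_c)$. Then
$$
S/sS=R/(b_1,\dots,b_c),\qquad
S[s^{-1}]\cong\big(R/(f_1,\dots,f_c)\big)[s,s^{-1}].
$$
The homogeneous elements $\tilde f_1,\dots,\tilde f_c,s$ generate an
ideal of height $c+1$, so they form a regular sequence. Thus $S$ has
pure dimension $\dim R+1-c$ and $s$ is a nonzerodivisor on $S$. This
gives the first assertion. Every nonzero element of the graded ring
$S$ is a power of $s$ times an element not in $sS$. So if $S/sS$ is a
domain, then so are $S$ and $S[s^{-1}]$.
\end{proof}

\noindent
An unbalanced tuple $(i_1,\dots,i_d)$ has entries $a,b$ with
$b\geq a+2$. Call the replacement of $a,b$ by $a+1,b-1$ a \emph{move}.
A move preserves $\sum i_j$ and decreases $\sum i_j^2$. So finitely
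many moves lead to a balanced tuple, and among tuples with a given
sum, the balanced ones are exactly those minimizing $\sum i_j^2$.

\begin{prop} \label{prop-integral}
\begin{enumerate}
\item[(i)] For $e\geq 0$ and every nonzero $p\in\Xh$,
$\dim A_e(p)=em$.
\item[(ii)] For $e\geq 2$ and general $(p,q)\in\Xh^2$, the scheme
$A_e(p,q)$ is integral of dimension $em-n$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the coordinates of $x_i$ weight $i(\ell-i)$, where $\ell=e+1$ in
(i) and $\ell=e$ in (ii). The fixed vectors have weight $0$, and the
variable vectors have positive weight. The term
$\Phi(x_{i_1},\dots,x_{i_d})$ of $F_k$ has weight
$\ell k-\sum i_j^2$. So $F_k$ is the sum of $B_k$ and terms of lower
weight. Apply Lemma~\ref{lem-leading} and
Proposition~\ref{prop-chains}.
\end{proof}

\noindent
The group $\mu_e$ of $e^{\text{th}}$ roots of unity acts on $A_e(p,q)$
by $t\mapsto\zeta t$, i.e., by $x_i\mapsto\zeta^ix_i$.

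\begin{prop} \label{prop-rc}
For $e\geq 2$ and general $(p,q)\in\Xh^2$, the variety
$A_e(p,q)/\mu_e$ is rationally connected.
\end{prop}

\begin{proof}
Use Notation~\ref{notat-Z}, with $x_0=p$ and $x_e=q$. Let
$u_1,\dots,u_{e-1}$ be coordinates on $\Aff^{e-1}$. The total space of
$E$ is the quotient of $\widetilde{P}\times\Aff^{e-1}$ by $\TT$, where
$c=(c_1,\dots,c_{e-1})$ acts by
$$
x_i\mapsto c_ix_i,\qquad
u_i\mapsto\frac{c_i^2}{c_{i-1}c_{i+1}}\,u_i \qquad (c_0=c_e=1).
$$
A birational model of $A_e(p,q)/\mu_e$ will be cut out in this total
space.

\medskip\noindent
\textbf{Step 1: The equations.}
Define monomials $\lambda_0=\lambda_1=1$ and
$\lambda_{i+1}=\lambda_i\,u_1\cdots u_i$ for $0<i<e$, and consider the
curve $\sum\lambda_ix_it^i$. (For $e=2$ it is $p+x_1t+u_1qt^2$.) If
$b\geq a+2$, then
$$
\lambda_a\lambda_b=\lambda_{a+1}\lambda_{b-1}\cdot u_{a+1}\cdots u_{b-1}.
$$
So each move divides $\lambda_{i_1}\cdots\lambda_{i_d}$ by a
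nonconstant monomial. Therefore, for $0<k<de$, written as $k=di+r$
with $0\leq r<d$,
\begin{equation} \label{eq-G}
F_k(\lambda_0x_0,\dots,\lambda_ex_e)
=\lambda_i^{d-r}\lambda_{i+1}^r\,G_k(x,u),
\end{equation}
where $G_k$ is a polynomial satisfying
$$
G_k(x,0,\dots,0)=B_k(x),\qquad G_k(x,1,\dots,1)=F_k(x).
$$
By induction on $i$, the element $c\in\TT$ multiplies $\lambda_i$ by
$c_1^i/c_i$. So it multiplies $\lambda_ix_i$ by $c_1^i$, the left side
of \eqref{eq-G} by $c_1^k$, and $G_k$ by a character. Hence
$G_1,\dots,G_{de-1}$ define a closed subscheme $W$ of the total space
of $E$.

\medskip\noindent
\textbf{Step 2: The locus $u_1\cdots u_{e-1}\neq 0$.}
Denote this open subscheme of $W$ by $W^*$. The torus $\TT$ acts on
the $u_i$ through a homomorphism $\TT\to\Gm^{e-1}$. Its kernel
consists of the elements $c_i=\zeta^i$ with $\zeta\in\mu_e$. As the
kernel is finite, the homomorphism is surjective. Normalizing every
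$u_i$ to $1$ gives
$$
W^*\cong\big(A_e(p,q)\cap\widetilde{P}\big)/\mu_e .
$$
This is an open subscheme of the variety $A_e(p,q)/\mu_e$.

\medskip\noindent
\textbf{Step 3: The locus $u=0$.}
The intersection of $W$ with the zero section $P$ is defined by the
$B_k$, so it contains $Z$ as an open subscheme. Since $C_e^\circ(p,q)$
is smooth of codimension $de-1$ in $\widetilde{P}$, the differentials
of $B_1,\dots,B_{de-1}$ are independent along it. So the differentials
of $G_1,\dots,G_{de-1},u_1,\dots,u_{e-1}$ are independent along
$C_e^\circ(p,q)\times\{0\}$. Thus $W$ is smooth along $Z$ and
transverse there to the zero section, and $N_{Z/W}\cong E|_Z$.

\medskip\noindent
Let $W'$ be the connected component of the smooth locus of $W$ that
contains $Z$. By Lemma~\ref{lem-crit} and
Proposition~\ref{prop-curve}, $W'$ is rationally connected. By
transversality, no $u_i$ vanishes identically on $W'$. So $W'$ meets
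$W^*$, and by Step 2 it is birational to $A_e(p,q)/\mu_e$.
\end{proof}

\section{Proof of the theorem} \label{sec-proof}

\noindent
The case $d=1$ is now allowed. Propositions~\ref{prop-integral}
and~\ref{prop-rc} hold in that case too, because $\Xh$ is a vector
space of dimension $n=m$, $A_e(p)=\Xh^e$ and $A_e(p,q)=\Xh^{e-1}$.

\medskip\noindent
Let $(p,q)\in\Xh^2$ be general, and denote by $\MM$ the fiber of $\ev$
over $([p],[q])$. It is nonempty. If $d\geq 2$ it contains the chain
of lines given by any point of $C_e^\circ(p,q)$, and if $d=1$ it
contains the map $[p+qt^e]$. Since $\ev$ is proper, it is surjective.

\medskip\noindent
\textbf{Step 1: A lower bound.}
The stack $\Kbm{0,2}{\PP^n,e}$ is smooth of dimension $(e+1)(n+1)-2$,
and $\Kbm{0,2}{X,e}$ is the zero locus of the section defined by $F$
of a vector bundle of rank $de+1$, cf.~\cite{BM}, \cite{FP}. Fixing a
point of $X\times X$ takes $2n-2$ more local equations. So every
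component of $\MM$ has dimension at least $em-n$, and $\MM$ is a local
complete intersection if it has this dimension.

\medskip\noindent
\textbf{Step 2: The boundary.}
Consider the stable maps to $X$ with a given dual tree, having $\nu$
nodes and components of degrees $e_0,\dots,e_\nu\geq 0$. Order the
components so that each one after the first meets exactly one earlier
component, and identify each with $\PP^1$. The positions of the
markings and of the branches of the nodes depend on $2\nu+2$
parameters. By Proposition~\ref{prop-integral}(i), the morphisms
$\PP^1\to X$ of degree $e_j$ with \emph{any} prescribed value at a
given point depend on at most $e_jm$ parameters. Choose the value at
one point of the first component, and then choose the morphisms in
order. This takes at most $n-1+em$ parameters. By stability, the group
$\mathrm{PGL}_2^{\nu+1}$ acts on these data with finite stabilizers.
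So the stratum has dimension at most
$$
(2\nu+2)+(n-1+em)-3(\nu+1)=(em-n-\nu)+\dim(X\times X).
$$
There are finitely many strata and $(p,q)$ is general. So the maps
with reducible domain form a locus of dimension less than $em-n$ in
$\MM$. By Step 1, the open substack $\MM^\circ$ of maps with smooth
domain is dense in $\MM$.

\medskip\noindent
\textbf{Step 3: The interior.}
Place the markings at $t=0$ and $t=\infty$. A morphism of degree $e$
sending them to $[p]$ and $[q]$ is given, also in families, by a
unique polynomial
$$
p+x_1t+\dots+x_{e-1}t^{e-1}+a\,qt^e,\qquad a\in\Gm,
$$
that vanishes nowhere and satisfies $F=0$. The stack $\MM^\circ$ is
the quotient of the scheme of such polynomials by the group $\Gm$ that
rescales $t$. This group acts on $a$ with weight $e$. Normalizing $a$
to $1$ identifies $\MM^\circ$ with an open substack of
$[A_e(p,q)/\mu_e]$. By Propositions~\ref{prop-integral}(ii)
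and~\ref{prop-rc}, $\MM^\circ$ is integral of dimension $em-n$ and
rationally connected.

\medskip\noindent
Therefore $\MM$ is irreducible and rationally connected. By Step 1 it
is a local complete intersection. Being generically reduced, it is
reduced. This proves Theorem~\ref{thm-main}. \qed

\section{What does the method leave out?} \label{sec-misc}

\noindent
Twisting surfaces have uses beyond Theorem~\ref{thm-main}. They
control spaces of curves through more than two points in~\cite{dJS}
and~\cite{DeL}, and the existence of a very twisting surface is a
hypothesis of the theorem of~\cite{dJHS} on rational points over
function fields of surfaces. This note does not construct such
surfaces and makes no claim about those results. It shows that for
curves through two points, the positivity of the complete
intersections in Lemma~\ref{lem-fano} is already enough.

\end{document}
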